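# The Exact High-SNR Error Probability of the Semidefinite Relaxation Detector on Real MIMO Channels of Every Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaldén and Ottersten proved that the semidefinite relaxation (SDR) detector for binary signals attains the maximum likelihood (ML) diversity $n/2$ on a real Gaussian channel with $m$ inputs and $n\ge m$ outputs. For $n<m$ they gave only a lower bound on the diversity. We show that, for every pair $(n,m)$, the error probability at signal to noise ratio (SNR) $\rho$ is asymptotic to $C\rho^{-d}(\ln\rho)^{\kappa}$, with explicit $d$ and $\kappa\in\{0,1\}$. This identifies exactly when the detector has full diversity and when it has an error floor. For $n\ge m$ the SNR gap to ML detection converges to a finite limit, which is zero only for $m\le2$ and which we compute for $n>m$. The order of the error probability is the same for a wide class of fading laws and, outside the error floor regime, of rounding rules.

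**Keywords:** semidefinite relaxation, diversity, SNR gap, underdetermined MIMO channels.

## I. Introduction

This paper concerns the multiple-input multiple-output (MIMO) model
$$y=Hs+v. \tag{1}$$
The message $s$ is uniform on $\{\pm1\}^m$. The matrix $H\in\mathbb R^{n\times m}$ has i.i.d. $N(0,1)$ entries and is known to the receiver. The noise $v$ has i.i.d. $N(0,\rho^{-1})$ entries, and $s,H,v$ are independent. The dimensions stay fixed as $\rho\to\infty$. A detector has *diversity* $d$ if its error probability is $\rho^{-d+o(1)}$. ML detection has diversity $n/2$ but is NP-hard in general. The SDR detector [2], [3] replaces it by a convex program.

Jaldén and Ottersten [1] proved that the SDR detector also has diversity $n/2$ when $n\ge m$. Put
$$r=m-n,\qquad D=m-\frac{r(r+3)}2 .$$
For $r\ge1$ they showed that the diversity is at least $D/2$. They gave no converse, and they doubted that this bound is tight. Even for $n\ge m$, their theorem leaves a factor $\rho^{o(1)}$ undetermined, so it does not show that the SNR loss is bounded.

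Later work has studied the approximation ratio of the relaxation [4] and conditions for its tightness [5], [6]. Other polynomial time detectors have been analyzed in the large system limit [7], [8]. To our knowledge, the bounds of [1] remain the best available on the SDR diversity for (1).

Our main result, Theorem 1, gives the asymptotic form of the error probability for all $n$ and $m$. The bound $D/2$ turns out to be exact when $D>r$, and too small by exactly $1/2$ when $0\le D\le r$. When $D<0$ there is an error floor. Theorem 2 concerns the SNR loss in the original range $n\ge m$.

Section II states the main result and Section III outlines its proof. Sections IV and V prove the upper and lower bounds. Section VI treats the SNR gap, other rounding rules and other fading laws.

Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm, $e$ is the all-ones vector and $x^+=\max(x,0)$. The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$ for large $\rho$.

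## II. Semidefinite Relaxation

### A. The SDR Detector

Index the rows and columns of $(m+1)\times(m+1)$ matrices by $0,\dots,m$, and let $\tilde H=[\,-y\ \ H\,]$. The relaxation minimizes
$$J(X)=\operatorname{Tr}(\tilde HX\tilde H^T)\quad\text{over}\quad \mathcal X=\{X\succeq0:\ X_{ii}=1\text{ for all }i\}.$$
A message $s$ corresponds to $X_s=(1,s)(1,s)^T$, and $J(X_s)=\|y-Hs\|^2$. Let $\mathcal O$ be the set of minimizers. As in [1], the detector takes $X^\star\in\mathcal O$ and returns $\hat s_i=\operatorname{sgn}X^\star_{i0}$, with $\operatorname{sgn}0=-1$.

When $\mathcal O$ is not a single point, we take $X^\star$ to be its *analytic center*. That is, if the columns of $P$ form a basis of the sum of the ranges of the matrices in $\mathcal O$, then $X^\star$ is the element $PWP^T\in\mathcal O$ with the largest $\det W$. Under strict complementarity this is the limit of the interior point central path [9]. The convention affects the order of the error probability at most in the error floor regime (see Theorem 3).

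### B. SDR Performance

Write $\mathsf P_{\rm SDR}$ and $\mathsf P_{\rm ML}$ for the probabilities of $\hat s\ne s$ under the two detectors.

**Theorem 1.** *Let $n,m\ge1$, and define*
$$
d=\begin{cases}
n/2, & r\le0,\\
D/2, & r\ge1,\ D>r,\\
(D+1)/2, & r\ge1,\ 0\le D\le r,\\
0, & r\ge1,\ D<0.
\end{cases}
$$
*Let $\kappa=1$ if $D=r\ge1$, and $\kappa=0$ otherwise. Then there is a constant $C_{n,m}\in(0,\infty)$ such that*
$$\mathsf P_{\rm SDR}\sim C_{n,m}\,\rho^{-d}(\ln\rho)^\kappa\qquad(\rho\to\infty).$$

Since $D=n-r(r+1)/2$, the detector has full diversity exactly when $n\ge m$ or $(n,m)\in\{(1,2),(2,3)\}$. For $(2,3)$ the ratio $\mathsf P_{\rm SDR}/\mathsf P_{\rm ML}$ nevertheless grows like $\ln\rho$. Of the two underdetermined systems simulated in [1], $(3,4)$ has diversity exactly $1$ and $(2,4)$ has an error floor.

## III. The SDR Diversity Proof, Outline

Replacing $H$ by $H\operatorname{Diag}(s)$ changes $\mathcal O$ only by the corresponding sign changes. We therefore assume $s=e$. Put $\eta=\rho^{-1/2}$ and $v=\eta w$.

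Part I begins as in [1]: an error requires a feasible point far from $X_e$ that the channel almost annihilates. In [1] such points are covered by small balls. We instead condition on the singular values of $H$. A bad channel then produces a convex quadric through $m$ independent Gaussian points, and we cover the *coefficients* of that quadric. This loses only a constant factor.

The link between faces of $\mathcal X$ and ellipsoids through given points is taken from Saunderson et al. [10]. The classification of channels by the orders of their singular values follows Zheng and Tse [11].

Part II constructs events of matching probability on which all of $\mathcal O$ lies near a wrong message. The error floor has a separate construction. A theorem on volumes of semialgebraic sets then turns the two-sided bounds into an asymptotic equivalence.

Both parts use the following realization of the channel. By rotational invariance we may write
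$$H=\Sigma V^T,\qquad G=VR. \tag{2}$$
Here $\Sigma$ has orthogonal columns of lengths $\mu_1\le\dots\le\mu_m$, of which the first $r^+$ are zero. The matrix $G$ is an $m\times m$ standard Gaussian matrix independent of $\Sigma$, and $VR$ is its QR factorization with $R_{ii}>0$. Thus $\Sigma$, $V$ and $R$ are independent. For each $k$, the first $k$ columns of $G$ span the same space as those of $V$.

## IV. The SDR Diversity Proof, Part I

Write $X\in\mathcal X$ as $ZZ^T$, where $Z$ has unit rows $x_0,\dots,x_m\in\mathbb R^{m+1}$. Let $A$ have rows $a_i=x_0-x_i$, $1\le i\le m$, and call any such $A$ *feasible*. Then
$$\|a_i\|^2=2\langle a_i,x_0\rangle,\qquad J(X)=\|HA+vx_0^T\|^2. \tag{3}$$

Fix a neighborhood $\mathcal U$ of $X_e$, and choose $c_0>0$ such that $\|A\|<c_0$ implies $X\in\mathcal U$. Let $\mathcal F(\epsilon)$ be the event that some feasible $A$ satisfies
$$\|A\|\ge c_0,\qquad \|HA\|\le\epsilon\|A\| .$$
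The first lemma is the reduction used in [1, Lemma 1].

**Lemma 1.** *Every $X\in\mathcal O$ has $\|HA\|\le2\|v\|$. Hence $\mathcal O\not\subset\mathcal U$ implies $\mathcal F(2\|v\|/c_0)$.*

*Proof.* We have $J(X)\le J(X_e)=\|v\|^2$. Apply the triangle inequality in (3). ∎

**Lemma 2.** *Let $\lambda_0=1$ and $\lambda_k=\min(1,\epsilon/\mu_k)$, with $\lambda_k=1$ if $\mu_k=0$. Let $\pi_1\ge\pi_2\ge\cdots$ be the numbers $\lambda_j\lambda_k$, for $0\le j\le k\le m$ and $k\ge1$, in decreasing order. Then*
$$\Pr(\mathcal F(\epsilon)\mid\Sigma)\le C\,\mathbf 1\{\mu_1\le\epsilon\}\,\pi_1\cdots\pi_{m+1}.$$

*Proof.* The event is empty if $\mu_1>\epsilon$. Let $\mathcal R$ be the event that $R$ and $R^{-1}$ have operator norm at most $2$. It has positive probability and is independent of $(\Sigma,V)$, so it suffices to bound $\Pr(\mathcal F(\epsilon)\cap\mathcal R\mid\Sigma)$.

Suppose that both events occur, and let $A$ be as in $\mathcal F(\epsilon)$. Since $\|A\|\le2\sqrt m$, row $k$ of $V^TA$ has norm at most $C\lambda_k$. The same holds for $B=G^{-1}A=R^{-1}V^TA$, because $R^{-1}$ is upper triangular and the $\lambda_k$ are nonincreasing.

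The rows $g_i$ of $G$ lie in the ball $\mathbb B$ of radius $2$, and $a_i=B^Tg_i$. By (3), the convex polynomial
$$q(g)=\|B^Tg\|^2-2\langle B^Tg,x_0\rangle$$
vanishes at $g_1,\dots,g_m$. Its coefficients, suitably ordered, satisfy $|q_l|\le C\pi_l$. Also $q(g_i/2)=-\|a_i\|^2/4\le-c$ for some $i$. Its largest coefficient therefore has modulus between two positive constants, and we divide $q$ by this modulus.

The result belongs to the family $\mathcal Q$ of convex quadratic polynomials with
$$q(0)=0,\qquad \max_l|q_l|=1,\qquad |q_l|\le C\pi_l,\qquad \min_{\mathbb B}q\le-c .$$
Given $\Sigma$, this family is deterministic. Each $q\in\mathcal Q$ satisfies
$$\Pr(g_i\in\mathbb B,\ |q(g_i)|\le t)\le Ct\qquad(t>0). \tag{4}$$
To see this, take polar coordinates around a point of $\mathbb B$ where $q\le-c$. By convexity, the radial slope of $q$ is at least $c/8$ at every point of $\mathbb B$ where $q\ge-c/2$. For $t\le c/2$, each ray therefore meets the set in (4) in length at most $16t/c$. For larger $t$ the bound is trivial.

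Now put $t=\pi_{m+1}$ and divide coefficient space into cubes of side $t$. Each $q\in\mathcal Q$ has a coefficient equal to $\pm1$, and its index $l$ has $\pi_l\ge1/C$. Hence the number of cubes meeting $\mathcal Q$ is at most
$$Ct\prod_l\max(1,\pi_l/t)=Ct^{-m}\pi_1\cdots\pi_{m+1}.$$
Choose one member of $\mathcal Q$ in each of these cubes. On $\mathcal F(\epsilon)\cap\mathcal R$, one of the chosen polynomials has modulus at most $Ct$ at all of $g_1,\dots,g_m$. These points are independent, so by (4) this has probability at most $Ct^m$ for each chosen polynomial. The union bound completes the proof. ∎

**Lemma 3.** *For all $\epsilon>0$,*
$$\Pr(\mathcal F(\epsilon))\le C\epsilon^{2d}\,[\ln(2+1/\epsilon)]^\kappa. \tag{5}$$
*If $n>m\ge2$ or $n=m\in\{2,3\}$, then also, for $0<\delta<1$,*
$$\Pr\big(\mathcal F(\epsilon)\cap\{\mu_2<\delta\text{ or }\mu_m>1/\delta\}\big)\le C\epsilon^n(\delta+\epsilon)^{1/2}. \tag{6}$$

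*Proof.* We may assume $d>0$ and, by monotonicity, $\epsilon=2^{-T}$ with $T$ a positive integer. Let $b_k$ be the least integer $b\ge0$ with $\mu_k\le2^b\epsilon$, truncated at $T$, and put $b_0=0$. Then $\lambda_k\le2^{1-b_k}$, and $\mu_k\le2^{b_k-T}$ whenever $b_k<T$. On $\mathcal F(\epsilon)$ we have $b_k=0$ for $k\le\ell_0:=\max(r,1)$.

Let $\Omega(b)$ be the sum of the $m+1$ smallest of the numbers $b_j+b_k$, for $0\le j\le k\le m$ and $k\ge1$. Lemma 2 and the density bound (15) in Appendix A give
$$\Pr(\mathcal F(\epsilon))\le C\sum_b2^{-F(b,T)},\qquad F(b,T)=\Omega(b)+\sum_{k>r^+}(2k-r-1)(T-b_k). \tag{7}$$
The function $F$ is concave and positively homogeneous, hence superadditive.

For $\ell_0\le\ell\le m$, let $\beta_\ell$ be the pair $(b,T)$ with $T=1$ and $b_k=\mathbf 1\{k>\ell\}$. Every pair in (7) equals $\sum_\ell t_\ell\beta_\ell$, where $t_\ell=b_{\ell+1}-b_\ell\ge0$ and $b_{m+1}:=T$. In particular $\sum t_\ell=T$.

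At $\beta_\ell$, exactly $\ell(\ell+3)/2$ of the numbers $b_j+b_k$ vanish and the rest are at least $1$. Thus
$$
\begin{aligned}
F(\beta_\ell)\ge F_\ell&:=\ell(\ell-r)+\Big(m+1-\frac{\ell(\ell+3)}2\Big)^+\\
&=\max\Big\{\ell(\ell-r),\ D+\frac{(\ell-r-1)(\ell-r-2)}2\Big\},
\end{aligned}
$$
and $F(b,T)\ge\sum t_\ell F_\ell$. The integers $F_\ell$ have the following minima.

| Range | $\min F_\ell$ | Attained at |
|---|---|---|
| $r<0$ | $n$ | $\ell=1$ |
| $r\ge1,\ 0\le D<r$ | $D+1$ | $\ell=r$ |
| $r\ge1,\ D=r$ | $D+1$ | $\ell=r,\ r+1$ |
| $r\ge0,\ r<D<2r+4$ | $D$ | $\ell=r+1$ |
| $r\ge0,\ D\ge2r+4$ | $D$ | $\ell=r+1,\ r+2$ |

The minimum is always $2d$. Let $j$ be the sum of the $t_\ell$ over the indices that are not minimizers, so that $F(b,T)\ge2dT+j$. If the minimizer is unique, at most $(j+1)^m$ terms share a given $j$, and the sum in (7) is $O(2^{-2dT})$. In the third row there is an additional factor of at most $T+1$, as (5) allows.

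The last row needs a strict gain. At $\beta_{r+1}+\beta_{r+2}$, exactly $(r+1)(r+4)/2=m+1-(D-r-1)$ of the numbers $b_j+b_k$ are zero. Exactly $r+2$ equal $1$, and the rest are at least $2$. Hence
$$F(\beta_{r+1}+\beta_{r+2})\ge(r+2)+2(D-2r-3)+2(r+1)+(r+3)=2D+1 .$$
Superadditivity now gives
$$F(b,T)\ge DT+j+\min(t_{r+1},t_{r+2}).$$
Given the other $t_\ell$ and this minimum, there are at most two terms. The sum is again $O(2^{-2dT})$, which proves (5).

Under the hypotheses of (6), the unique minimizer is $\ell=1$, so $j=T-b_2$. The condition $\mu_2<\delta$ forces $2^{-j}\le2(\delta+\epsilon)$, and the corresponding terms sum to at most $C\epsilon^n(\delta+\epsilon)^{1/2}$. The condition $\mu_m>1/\delta$ multiplies each term by at most $Ce^{-1/(4\delta^2)}$, by (15). ∎

Since $w$ is independent of $H$, we may combine Lemma 1 with (5) and average over $w$. For small $\eta$ this gives
$$\Pr(\mathcal O\not\subset\mathcal U)\le C\eta^{2d}[\ln(1/\eta)]^\kappa. \tag{8}$$

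## V. The SDR Diversity Proof, Part II

Let $m\ge2$ and $s'=(-1,\dots,-1,1)$. Fix an open neighborhood $\mathcal V$ of $X_{s'}$.

### A. Locating the Optimal Set

Fix $1\le k<m$; for Theorem 1 we will take $k=r$. In this section $g_i\in\mathbb R^k$ denotes the first $k$ entries of row $i$ of $G$, and $u_i$ denotes the next entry. Put $g_0=0$, $u_0=0$ and $u=(u_1,\dots,u_m)$. For $0<\lambda\le1$, let $P$ be the matrix with rows
$$p_i=(1+\lambda u_i,\ g_i),\qquad 0\le i\le m .$$

Let $\delta>0$ be small. Call $\Sigma$ *$\lambda$-admissible* if
$$\mu_k\le\delta\eta,\qquad \eta/\lambda\le\mu_{k+1}<2\eta/\lambda,\qquad \mu_m\le2 .$$
We will choose fixed reference points $(\bar g_i,\bar u_i)$, with the $\bar g_i$ spanning $\mathbb R^k$, and impose
$$\|(g_i,u_i)-(\bar g_i,\bar u_i)\|\le\delta\quad(1\le i\le m), \tag{9}$$
$$\|v-\lambda Hu\|\le\delta\eta. \tag{10}$$
In this section and in Appendix B, constants in $O(\cdot)$ do not depend on $\delta$, $\lambda$ or $\eta\le1$. The constants $c$ in probability bounds may depend on $\delta$.

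**Lemma 4.** *Suppose that $\Sigma$ is $\lambda$-admissible and that (9) holds. Then $Hu=O(\eta/\lambda)$, and (10) has conditional probability at least $c$ given $(\Sigma,G)$. If (10) holds, then $\tilde HP=O(\delta\eta)$. If in addition $\min J=O(\delta^2\eta^2)$, then every $X\in\mathcal O$ satisfies*
$$X=PWP^T+O(\delta\lambda)\quad\text{for some symmetric }W=O(1).$$

*Proof.* By (2), $\|Hu\|\le\mu_{k+1}\|u\|$. So (10) asks that $w$ lie in a ball of radius $\delta$ with bounded center.

Let $f$ be the first column of $P$. Then $\tilde Hf=\lambda Hu-v=O(\delta\eta)$. The other columns of $\tilde HP$ are $O(\mu_k)=O(\delta\eta)$.

Let $X=ZZ^T\in\mathcal O$. Row $0$ of $Z-fx_0^T$ is zero, and the remaining rows form a matrix $\Delta$ with $H\Delta=O(\delta\eta)$. Each column of $\Delta$ is therefore within $O(\delta\eta/\mu_{k+1})=O(\delta\lambda)$ of the span of the first $k$ columns of $G$. These columns are well conditioned by (9). Hence $Z=PB+O(\delta\lambda)$ with $B=O(1)$, and we take $W=BB^T$. ∎

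### B. The Error Events

We use the following fact. In $\mathbb R^j$ with $j\ge2$, a polynomial of degree at most two that vanishes on an open piece of a sphere is a multiple of the equation of that sphere. Points can thus be chosen successively, in any prescribed open pieces, so that they impose independent linear conditions on such polynomials until only those multiples remain.

The first event uses a singular value of the same size as the noise.

**Lemma 5.** *Let $N=(k+1)(k+4)/2-1\le m$, and let $\delta$ be small enough. For every $1$-admissible $\Sigma$,*
$$\Pr(\mathcal O\subset\mathcal V\mid\Sigma)\ge c\,\eta^{m-N}.$$

*Proof.* The polynomials of degree at most two on $\mathbb R^{k+1}$ form a space of dimension $N+2$. Choose unit vectors $\bar x_0=(1,0,\dots,0),\bar x_1,\dots,\bar x_m$ in $\mathbb R^{k+1}$, with $\bar x_i$ close to $s_i'\bar x_0$, so that:

- their Gram matrix $\bar X$ lies in $\mathcal V$;
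- the only such polynomials vanishing at $\bar x_0,\dots,\bar x_N$ are the multiples of $\|x\|^2-1$.

Define the reference points by $\bar x_i=(1+\bar u_i,\bar g_i)$. The second property shows that the $\bar g_i$ span $\mathbb R^k$ and that the map $W\mapsto(\bar x_i^TW\bar x_i)_i$ is injective on symmetric matrices.

Require $\|p_i-\bar x_i\|\le\delta^2$ for $1\le i\le N$. The points $p_0,\dots,p_N$ then determine a quadric
$$q(x)=\|B(x-b)\|^2-1,\qquad B=I+O(\delta^2),\quad b=O(\delta^2).$$
For $i>N$, require $\|p_i-\bar x_i\|\le\delta$ and $|q(p_i)|\le\delta\eta$. The gradient of $q$ near $\bar x_i$ is bounded and bounded away from zero. Given the first $N$ points, these are therefore independent events, each of probability at least $c\eta$. Together with (10), all the requirements have probability at least $c\eta^{m-N}$.

On this event, let $Z$ have rows $B(p_i-b)/\|B(p_i-b)\|$. Then
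$$Z=(P-eb^T)B^T+O(\delta\eta).$$
We have $\tilde H=O(1)$, $\tilde He=-v=O(\eta)$ and $\tilde HP=O(\delta\eta)$. Hence $\tilde HZ=O(\delta\eta)$.

By Lemma 4, every $X\in\mathcal O$ equals $PWP^T+O(\delta)$. Its unit diagonal gives $\bar x_i^T(W-I)\bar x_i=O(\delta)$ for all $i$, so $W=I+O(\delta)$. Thus $X=\bar X+O(\delta)\in\mathcal V$. ∎

The second event is available at every intermediate scale of $\mu_{r+1}$, which is the source of the logarithm in Theorem 1.

**Lemma 6.** *Let $k=r\ge1$ and $0\le D\le r$, and let $\delta$ be small enough. For every $\lambda\le\delta^2$ and every $\lambda$-admissible $\Sigma$,*
$$\Pr(\mathcal O\subset\mathcal V\mid\Sigma)\ge c\,\lambda^{D+1}.$$

*Proof.* See Appendix B. ∎

The third event gives the error floor.

**Lemma 7.** *If $r\ge1$ and $D<0$, then $\liminf_{\rho\to\infty}\mathsf P_{\rm SDR}>0$.*

*Proof.* Here $r\ge2$ and $r+2\le m+1\le r(r+3)/2$. Consider the sphere
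$$\{x\in\mathbb R^{r+1}:\|x\|=1,\ e^Tx=1\}.$$
The quadratic forms vanishing on it form a line, so its matrices $xx^T$ span a space of dimension $r(r+3)/2$. We can therefore choose points $\bar p_0,\dots,\bar p_m$ on it with linearly independent $\bar p_i\bar p_i^T$. We take $\bar p_0,\dots,\bar p_r$ to be the standard basis and $\bar p_{r+1}=(-\frac13,\frac23,\frac23,0,\dots,0)$.

Let $\bar P$ have rows $\bar p_i$, and choose an $n\times(m+1)$ matrix whose kernel is the range of $\bar P$. Since $\bar Pe=e$, this matrix has the form $[\,-\bar He\ \ \bar H\,]$. As $\rho\to\infty$, the matrix $\tilde H$ lies in any given neighborhood of it with probability bounded away from zero. In a small neighborhood, $\ker\tilde H$ has a basis matrix $P$ whose rows $p_i$ are close to $\bar p_i$.

Consider the following equations for $\nu\in\mathbb R^{m+1}$:
$$p_i^TWp_i=1\quad(0\le i\le m),\qquad W=\Big(\sum_j\nu_jp_jp_j^T\Big)^{-1}.$$
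At $\bar P$ they are solved by $\nu_j=\mathbf 1\{j\le r\}$, with $W=I$. The Jacobian in $\nu$ there is $-[(\bar p_i^T\bar p_j)^2]$, which is invertible because the $\bar p_i\bar p_i^T$ are independent. By the implicit function theorem, there is a solution with $W$ close to $I$ whenever $P$ is close to $\bar P$.

It follows that $\min J=0$ and
$$\mathcal O=\{PW'P^T:\ W'\succeq0,\ p_i^TW'p_i=1\text{ for all }i\}.$$
Every such $W'$ satisfies $\operatorname{Tr}(W^{-1}W')=\sum\nu_j=r+1$. The arithmetic-geometric mean inequality gives $\det W'\le\det W$. Hence $X^\star=PWP^T$, and $X^\star_{r+1,0}$ is close to $-1/3$. The detector errs. ∎

### C. Proof of Theorem 1

The upper bound $\mathsf P_{\rm SDR}\le C\rho^{-d}(\ln\rho)^\kappa$ is (8). For the matching lower bound, choose $\mathcal V$ so small that its points round to $s'$.

If $r\le0$, even a receiver that is told $s_2,\dots,s_m$ errs with probability at least $c$ when the first column of $H$ has norm at most $\eta$. This occurs with probability at least $c\eta^n$.

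If $r\ge1$, take $k=r$. By (16) in Appendix A, $\Sigma$ is $\lambda$-admissible with probability at least $c(\eta/\lambda)^{r+1}$ whenever $\lambda\ge4\eta$.

- For $D>r$, Lemma 5 applies with $m-N=D-r-1$. It gives $\Pr(\mathcal O\subset\mathcal V)\ge c\eta^D$.
- For $0\le D\le r$, the admissibility events for different $\lambda=2^{-j}\in[4\eta,\delta^2]$ are disjoint. Lemma 6 gives
$$\Pr(\mathcal O\subset\mathcal V)\ge c\sum_\lambda(\eta/\lambda)^{r+1}\lambda^{D+1}.$$
The term with the smallest $\lambda$ is at least $c\eta^{D+1}$. If $D=r$, there are at least $c\ln(1/\eta)$ terms, each equal to $\eta^{D+1}$.
- For $D<0$, use Lemma 7.

Thus $\mathsf P_{\rm SDR}\asymp\rho^{-d}(\ln\rho)^\kappa$ in every case.

Finally, for each $s$, the set of pairs $(H,v)$ that cause an error is a cone. It is semialgebraic by the Tarski–Seidenberg theorem. Since $(H,w)$ is isotropic, the error probability given $s$ is the fraction of the unit ball on which $(H,\eta w)$ lies in this cone. By Appendix A, $\mathsf P_{\rm SDR}$ is therefore asymptotic to a positive constant times $\eta^a|\ln\eta|^j$ for some $a$ and $j$. The two-sided bounds force $a=2d$ and $j=\kappa$. ∎

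## VI. Extensions

### A. The SNR Gap for $n\ge m$

For $1\le k\le m$, let $P_1$ and $P_2$ be the orthogonal projections onto independent, uniformly distributed subspaces of $\mathbb R^n$ of dimensions $k-1$ and $m-k$. Put
$$K=I-P_1P_2,\qquad K_s=(K+K^T)/2 .$$
The subspaces almost surely meet only in $0$, so $K_s\succ0$. With $\omega$ an independent uniform unit vector, define
$$\gamma_k=\mathbb E\,\frac{(\omega^TKK_s^{-1}K^T\omega)^{n/2}}{\sqrt{\det K_s}},\qquad
\Gamma_0=\frac{\sum_{k=1}^m\binom mk k^{-n/2}\gamma_k}{\sum_{k=1}^m\binom mk k^{-n/2}} .$$

**Theorem 2.** *For $n\ge m$, the limit $\Gamma=\lim_{\rho\to\infty}\mathsf P_{\rm SDR}/\mathsf P_{\rm ML}$ exists and is finite. If $n>m$ or $m\le3$, then $\Gamma=\Gamma_0$. If $n=m\ge4$, then $\Gamma>\Gamma_0$. Moreover, $\Gamma=1$ if and only if $m\le2$.*

The asymptotic SNR gap is thus $(20/n)\log_{10}\Gamma$ dB.

*Proof.* For $m=1$ the two detectors coincide almost surely, so let $m\ge2$. For a nonempty $S\subset\{1,\dots,m\}$ with indicator vector $1_S$, write
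$$H=H_0+\eta\,h1_S^T/|S|,\qquad H_01_S=0 .$$
Then $h=H1_S/\eta$ is independent of $H_0$ and has density $\eta^n(2\pi|S|)^{-n/2}e^{-\eta^2\|h\|^2/(2|S|)}$.

*Step 1: the ML detector.* It prefers $e-2\cdot1_S$ to $e$ exactly when $(h+w)^Th<0$. This describes a ball of radius $\|w\|/2$. For two different sets $S$, the two events occur together with probability $O(\eta^{2n})$. If $v_n$ is the volume of the unit ball, it follows that
$$\eta^{-n}\mathsf P_{\rm ML}\to v_n2^{-n}\,\mathbb E\|w\|^n\sum_S(2\pi|S|)^{-n/2}. \tag{11}$$
Together with Theorem 1, this shows that $\Gamma$ exists and is finite.

*Step 2: the set $S$ behind an SDR error.* Fix $0<\delta<1$ and let
$$\mathcal G_\delta=\{\mu_2\ge\delta,\ \mu_m\le1/\delta,\ \|w\|\le1/\delta\}.$$
Suppose that an error occurs on $\mathcal G_\delta$, and let $a_j$ be the longest row of the optimal $A$. Then $\|a_j\|^2\ge2$. By Lemma 1, $A$ is within $O(\eta)$ of a rank one matrix, with constants depending on $\delta$. So $a_i=\xi_ia_j+O(\eta)$ with bounded $\xi_i$ and $\xi_j=1$.

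Substituting in (3) gives $\xi_i(\xi_i-1)=O(\eta)$. Hence $\xi=1_S+O(\eta)$ for some nonempty $S$, and $\|H1_S\|\le C_\delta\eta$. For small $\eta$ only one $S$ satisfies this inequality, since $\mu_2\ge\delta$. We may assume that $C_\delta$ increases to infinity as $\delta\downarrow0$.

*Step 3: the limiting decision.* Fix $S$, an index $j\in S$, and $(H_0,h,w)$ with $\ker H_0=\operatorname{span}(1_S)$. Let $\phi_\eta(\theta)$ be the minimum of $\eta^{-2}J$ subject to $X_{j0}=\cos\theta$. It is a convex function of $\cos\theta$. After a rotation, $x_0=(1,0,\dots,0)$ and $x_j=(\cos\theta,\sin\theta,0,\dots,0)$.

Write $A=1_Sa_j^T+\eta B$, where row $j$ of $B$ is zero. Then
$$\eta^{-2}J=\|h(x_0-x_j)^T+wx_0^T+HB\|^2 .$$
The choice $B=0$ is feasible, and $H_0$ is injective on vectors whose $j$th entry is zero. Hence minimizers have $B=O(1)$.

Up to $O(\eta)$, the unit norm constraints say that row $i$ of $B$ is orthogonal to $x_j$ for $i\in S$, and to $x_0$ for $i\notin S$. Conversely, any $B$ with these orthogonality properties is realized up to $O(\eta)$ by normalizing the vectors $x_i$. Coordinates beyond the first two only add to the cost. Therefore $\phi_\eta\to\phi$ pointwise, where
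$$\phi(\theta)=\min_{z_1\in U_1,\,z_2\in U_2}\|h+w-h\cos\theta-z_1\sin\theta\|^2+\|-h\sin\theta+z_1\cos\theta+z_2\|^2 .$$
Here $U_1$ and $U_2$ are the spans of the columns of $H_0$ inside and outside $S$. They are independent uniform subspaces of dimensions $|S|-1$ and $m-|S|$. Let $P_1,P_2$ be their projections.

At $\theta=\pi/2$ this least squares problem has the unique solution $z_1=P_1(h+w)$, $z_2=P_2h$. So $\phi$ is differentiable there, and
$$\tfrac12\phi'(\pi/2)=(h+w)^T(I-P_1)h+(h+w)^TP_1(I-P_2)h=(h+w)^TKh .$$

If this is negative, convexity keeps the optimal $X_{j0}$ below a negative constant for small $\eta$, and the detector errs. If it is positive, the optimal $X_{j0}$ stays above a positive constant. There is then no error, because $X_{i0}=X_{j0}+O(\eta)$ for $i\in S$ and $X_{i0}=1+O(\eta)$ for $i\notin S$.

*Step 4: integration.* The set $\{h:(h+w)^TKh<0\}$ is an ellipsoid of volume
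$$v_n2^{-n}(w^TKK_s^{-1}K^Tw)^{n/2}(\det K_s)^{-1/2}.$$
Apply dominated convergence on $\|h\|\le C_\delta$, then monotone convergence as $\delta\downarrow0$, and compare with (11). This gives
$$\lim_{\delta\downarrow0}\ \lim_{\eta\downarrow0}\ \Pr(\text{error},\,\mathcal G_\delta)/\mathsf P_{\rm ML}=\Gamma_0. \tag{12}$$

If $n>m$ or $m\le3$, then Lemma 1, (5) and (6) bound the probability of an error outside $\mathcal G_\delta$ by
$$C\eta^n\,\mathbb E\Big[\|w\|^n\big((\delta+\eta\|w\|)^{1/2}+\mathbf 1\{\|w\|>1/\delta\}\big)\Big].$$
This is negligible in the double limit (12), so $\Gamma=\Gamma_0$.

If $n=m\ge4$, apply Lemma 5 with $k=1$ and $N=4$. By (14), admissibility has probability at least $c\eta^4$. This yields errors of probability at least $c\eta^n$ on which $\mu_2<2\eta$. For small $\eta$ they lie outside any fixed $\mathcal G_\delta$, so $\Gamma>\Gamma_0$.

*Step 5: when the gap vanishes.* For $k\in\{1,m\}$ we have $K=I$ and $\gamma_k=1$. For $1<k<m$, the matrix $K$ is almost surely not symmetric, and hence $\det K>\det K_s$. Every $M\succ0$ satisfies $\mathbb E(\omega^TM\omega)^{-n/2}=(\det M)^{-1/2}$. Jensen's inequality with $M=KK_s^{-1}K^T$ then gives $\gamma_k\ge\mathbb E[\det K/\det K_s]>1$. ∎

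### B. Other Rounding Rules and Fading Laws

Call a measurable map $\mathcal X\to\{\pm1\}^m$ *consistent* if, for every $s$, it equals $s$ on a neighborhood of $X_s$. Sign rounding and dominant eigenvector rounding are both consistent.

**Theorem 3.** *Suppose that $H$ has a density $f$ that is bounded below by a positive constant near $0$ and satisfies $f(H)\le C(1+\|H\|)^{-nm}$. Then*
$$\mathsf P_{\rm SDR}\asymp\rho^{-d}(\ln\rho)^\kappa. \tag{13}$$
*If $d>0$, then (13) also holds for every measurable choice of $X^\star\in\mathcal O$ and every consistent rounding.*

*Proof.* First let $H$ be Gaussian and $d>0$. The bound (8) holds for every $\mathcal U$. The lower bounds for $r\ge1$ hold for every $\mathcal V$, and the lower bound for $r\le0$ holds for every detector. This proves the last assertion in the Gaussian case.

In general, let $f_\sigma$ be the density of a matrix with i.i.d. $N(0,\sigma^2)$ entries. By scale invariance of $\mathcal O$, using $f_\sigma$ amounts to replacing $\eta$ by $\eta/\sigma$. The hypothesis gives $f\le C\sum_{j\ge0}f_{2^j}$. Summing (8) over $j$ gives the upper bound when $d>0$, and for $d=0$ it is trivial.

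All our lower bounds remain valid when $H$ is confined to a fixed ball $\|H\|\le C_1$. For small $\sigma$ we have $f\ge cf_\sigma$ on $\|H\|\le\sigma C_1$, so they transfer to $f$. ∎

The theorem covers Gaussian channels with any mean and any nonsingular covariance. Binary signaling over a complex Rayleigh channel is also covered, with $n$ equal to twice the number of receive antennas.

## VII. Conclusions

The high-SNR error probability of the SDR detector on real Gaussian channels is now determined, up to its leading constant, for every number of inputs and outputs. That constant always exists, and it is explicit when $n>m$ or $n=m\le3$. We have not computed it for $n<m$ or for $n=m\ge4$. Quadrature signaling over complex channels is outside the scope of these results.

## Appendix A: Two Standard Facts

*Singular values.* The ordered nonzero singular values of $H$ have joint density [14]
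$$C\prod_{k>r^+}\mu_k^{|r|}e^{-\mu_k^2/2}\prod_{r^+<j<k}(\mu_k^2-\mu_j^2). \tag{14}$$
This is at most
$$C\prod_{k>r^+}\mu_k^{2k-r-2}e^{-\mu_k^2/2}. \tag{15}$$
For $r\ge1$ and $0<x\le1/4$, integrating (14) with $\mu_{r+2},\dots,\mu_m\in[1,2]$ gives
$$\Pr(x\le\mu_{r+1}<2x,\ \mu_m\le2)\ge cx^{r+1}. \tag{16}$$

*Volumes.* Let $\mathcal E\subset(0,1)\times\mathbb R^q$ be bounded and semialgebraic. Comte, Lion and Rolin [12] proved that the volume of its fiber over $\eta$ is a polynomial in globally subanalytic functions of $\eta$ and their logarithms. For small $\eta$, such a function is a finite sum $\sum_jf_j(\eta)(\ln\eta)^j$, where the $f_j$ are convergent Puiseux series [13, Proposition 1.2]. A positive function of this form is asymptotic to $C\eta^a|\ln\eta|^j$ for some $C>0$, rational $a$ and integer $j\ge0$.

## Appendix B: Proof of Lemma 6

*Reference points.* Put $N=r(r+3)/2=m-D$. The symmetric matrices of order $r+1$ form a space of dimension $N+1$. For unit vectors $\omega_0,\dots,\omega_m\in\mathbb R^r$ and a small $\gamma>0$, set
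$$\bar g_i=\omega_i-\omega_0,\qquad \bar p_i=(1,\bar g_i),\qquad \bar x_i=(\gamma,\sqrt{1-\gamma^2}\,\omega_i),\qquad \bar u_i=\mathbf 1\{i\ge N\}.$$
The $\bar x_i$ are unit vectors, and $\bar x_i=\bar B^T\bar p_i$ for an invertible matrix $\bar B$. We choose the data so that:

1. the Gram matrix $\bar X$ of the $\bar x_i$ lies in $\mathcal V$;
2. the matrices $\bar p_i\bar p_i^T$, $0\le i<N$, are linearly independent;
3. the $D+1$ vectors $\bar x_N,\dots,\bar x_m$ are linearly independent.

For $r\ge2$, generic $\omega_i$ close to $s_i'\omega_0$ have these properties. Property 2 follows from the fact stated in Section V-B, and property 3 uses $D\le r$. For $r=1$ we have $N=2$ and $m\in\{2,3\}$, and the choice $\omega_i=s_i'\omega_0$ works. Property 2 implies that the $\bar g_i$ span $\mathbb R^r$.

Let $\bar W=\bar B\bar B^T$ and $E=\operatorname{Diag}(1,0,\dots,0)$. Both satisfy $\bar p_i^TW\bar p_i=1$ for all $i$. By property 2, $E-\bar W$ spans the kernel of the map $W\mapsto(\bar p_i^TW\bar p_i)_{i<N}$. Fix a complement $\mathcal T$ of this line in the symmetric matrices. For $p_i$ near $\bar p_i$, the map
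$$\mathcal T\ni W\mapsto(p_i^TWp_i)_{i<N} \tag{17}$$
is invertible, with uniformly bounded inverse.

*The event.* For $1\le i<N$, require $(g_i,u_i)$ to be within $\delta^2$ of $(\bar g_i,\bar u_i)$. Since $\lambda\le\delta^2$, there is then a unique $W_1\in\bar W+\mathcal T$ with $p_i^TW_1p_i=1$ for $i<N$, and $W_1=\bar W+O(\delta^2)$.

For $i\ge N$, require (9) and
$$|p_i^TW_1p_i-1|\le\delta\lambda .$$
For fixed $u_i$, the function $g_i\mapsto p_i^TW_1p_i-1$ is $O(\delta^2)$-close in $C^1$, on bounded sets, to $(1-\gamma^2)(\|\omega_0+g_i\|^2-1)$. The latter vanishes at $\bar g_i$ and has nonzero gradient there. Given the earlier rows, these $D+1$ requirements are therefore independent, each with probability at least $c\lambda$. With (10), the whole event has probability at least $c\lambda^{D+1}$. Assume from now on that it occurs.

*A feasible point of small cost.* For a square matrix $B$ of order $r+1$ and $z\in\mathbb R^{r+1}$, define
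$$\Phi_i(B,z)=\|B^Tp_i+u_iz\|^2-1,\qquad 0\le i\le m .$$
At the reference points and $(B,z)=(\bar B,0)$, the derivative of $\Phi$ is
$$(\dot B,\dot z)\mapsto\big(2\bar p_i^T\dot B\bar B^T\bar p_i+2\bar u_i\langle\bar x_i,\dot z\rangle\big)_i .$$
By property 2, $\dot B$ can prescribe the first $N$ coordinates. By property 3, $\dot z$ can then prescribe the others without changing the first $N$. The derivative is thus surjective.

Apply the inverse function theorem with $(p_i,u_i)$ as parameters. For parameters near the reference points, every $(B,z)$ near $(\bar B,0)$ lies within $O(\|\Phi(B,z)\|)$ of a zero of $\Phi$.

Write $W_1=B_1B_1^T$ with $B_1=\bar B+O(\delta^2)$. Then $\Phi(B_1,0)=O(\delta\lambda)$, so $\Phi$ has a zero with $B=O(1)$ and $z=O(\delta\lambda)$. The matrix $Z$ with rows $B^Tp_i+u_iz$ has unit rows. By Lemma 4,
$$\tilde HZ=\tilde HPB+Huz^T=O(\delta\eta).$$
Hence $\min J=O(\delta^2\eta^2)$.

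*Location of the optimal set.* Let $X\in\mathcal O$. Lemma 4 gives $X=PWP^T+O(\delta\lambda)$, so
$$p_i^T(W-W_1)p_i=O(\delta\lambda)\qquad(0\le i\le m). \tag{18}$$
Decompose $W-W_1=t(E-W_1)+W'$, with $W'\in\mathcal T$ and $t=O(1)$. For every $i$,
$$p_i^T(E-W_1)p_i=(1+\lambda u_i)^2-1+O(\delta\lambda)=2\lambda\bar u_i+O(\delta\lambda).$$
For $i<N$ we have $\bar u_i=0$, so (17) and (18) give $W'=O(\delta\lambda)$. The equation with $i=N$ then gives $2\lambda t=O(\delta\lambda)$, that is, $t=O(\delta)$.

Consequently $W=\bar W+O(\delta)$ and $X=\bar X+O(\delta)$. For small $\delta$, this shows $\mathcal O\subset\mathcal V$. ∎
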